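\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SLZ}{\operatorname{SL}_2(\Z)}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Eta-Quotients and Thompson's Sporadic Simple Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a computer-free proof of Khaqan's existence and classification theorem for weight $\frac32$ modules for Thompson's sporadic simple group. The McKay--Thompson series are written as traces of eta-quotients, and the congruences between them are read off from these formulas. We also correct the parametrization of the modules in the original statement.
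\end{abstract}

\maketitle

\section{Introduction}

Moonshine began when McKay and Thompson noticed that the first coefficients of the $j$-function are short sums of character degrees of the monster. Conway and Norton \cite{CN} proposed a modular function for every element of that group, and Borcherds \cite{Bor} proved their conjecture. Before a module had been constructed, Atkin, Fong and Smith \cite{Smith} showed that one exists by checking congruences between the proposed functions. Their strategy has since been used for Mathieu moonshine \cite{Gannon}, for the weight $\frac12$ moonshine of the Thompson group $Th$ \cite{HR,GM}, and for the weight $\frac32$ moonshine of the O'Nan group \cite{DMO}.

Khaqan \cite{Kh} applied it to $Th$ in weight $\frac32$, and used the resulting modules to study elliptic curves. Borrowing a term from \cite{CDM}, we call a graded virtual $Th$-module $W=\bigoplus_{n>0}W_n$ \emph{optimal} if, for each $g\in Th$, the series
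\begin{equation}
\mathcal F_g(\tau)=6q^{-5}+\sum_{n>0}\tr(g|W_n)q^n
\end{equation}
has the following properties.
\begin{enumerate}[$(a)$]
\item It is a weakly holomorphic form of weight $\frac32$ in the Kohnen plus space for $\Gamma_0(4|g|)$, with the multiplier given by Table \ref{mult}.
\item It vanishes at all cusps other than $\infty$, except for a pole of order $\frac54$ at $\frac1{2|g|}$ when $|g|$ is odd.
\item Its coefficients are integers.
\end{enumerate}
Her main theorem \cite[Theorem 3.2]{Kh} asserts that optimal modules exist, and classifies them. The proof builds most of the series from Rademacher sums, shows that their shadows vanish, and computes bases for spaces of modular forms. Integrality and the congruences are then checked by machine, up to Sturm bounds that approach $4000$. We know of no other proof.

Here we prove existence and classification (Theorem \ref{main}) with no mock modular forms and no machine computation. The idea is already visible in level one. Put
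\[
E=\frac{\eta(2\tau)^{21}}{\eta(4\tau)^{18}},\qquad
E^\flat=-2^9\,\frac{\eta(\tau)^{18}\eta(4\tau)^{18}}{\eta(2\tau)^{33}},
\]
and let $|\pr$ delete the terms $q^n$ with $n\equiv1,2\pmod 4$. Up to the factor $6$, the three partial sums of
\begin{equation}
E(4\tau)+E^\flat(4\tau)-E^\flat|\pr=q^{-5}+85995q^3-565760q^4+\cdots \label{levelone}
\end{equation}
are the series for the classes $4A$, $2A$ and $1A$. We give formulas of this kind for all classes. They make integrality evident, and a single trace argument gives all the congruences modulo primes $p\geq5$. For $p=2,3$ we use classical theta identities and five characters of $Th$. No series needs to be expanded beyond its first ten terms.

The table of parameters in the arXiv version of \cite{Kh} contains errors, so the theorem is not true exactly as printed there. Theorem \ref{main} classifies the same modules with corrected parameters; Remark \ref{correction} explains the difference. We do not revisit the applications to elliptic curves.

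Our tools are classical. We use the same local criterion of Brauer and Thompson as \cite{Smith,Gannon,Kh}. The vector-valued description of the plus space is due to Eichler and Zagier \cite{EZ}, and our trace is a form of Kohnen's projection \cite{Ko}. Lemma \ref{padic} adapts Lehner's method \cite{Le}. Khaqan already uses eta-quotients to compute bases, and the description of the answer as one module plus a lattice of cusp forms follows \cite{Kh} and \cite[\S3.3]{CDM}.

Section \ref{back} collects the tools. In Section \ref{series} we define the series and state the theorem, and in Section \ref{proof} we prove it.

\section{Background and Notation}\label{back}

We write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $\eta_d=\eta(d\tau)$, $T=\sm1101$ and $S=\sm0{-1}10$. Congruences between series are coefficientwise. Classes and character values of $Th$ are taken from the ATLAS \cite{ATLAS} (see also \cite[Appendix A]{GM}), and $\chi_n$ is an irreducible character of degree $n$.

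\subsection{Virtual Characters}
Fix a prime $p$. A \emph{section} is the set of elements whose $p$-regular part lies in a given rational class. Let $c_g$ be the $p$-part of the order of the centralizer $C(g)$; see Table \ref{sections}. Consider rational-valued functions $\phi$ that are constant on rational classes. We call $\phi$ \emph{admissible} on a section if
\begin{equation}\label{adm}
\sum_g \phi(g)\overline{\chi(g)}/|C(g)|\in\Z_{(p)}
\end{equation}
for every irreducible $\chi$, where $g$ runs over the conjugacy classes in the section. Admissible functions form a $\Z_{(p)}$-module, and admissibility depends only on the values $\phi(g)$ modulo $c_g$.

\begin{lemma}\label{brauer}\leavevmode
\begin{enumerate}[$(a)$]
\item If $\phi$ is admissible on every section for every $p$, then it is a virtual character.
\item A virtual character that is rational on a section is admissible there, and is constant modulo $p$ there.
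\item Suppose that $p$ distinct conjugacy classes $g_1,\dots,g_p$ form a union of rational classes and have conjugate $p$-regular parts, and that the numbers $|C(g_i)|/c_{g_i}$ agree modulo $p$. Then the function with values $c_{g_i}/p$ at the $g_i$ and $0$ elsewhere is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing \eqref{adm} over the sections gives $\langle\phi,\chi\rangle$, which proves $(a)$. Part $(b)$ follows from two standard facts \cite[Chapter 8]{Is}. The indicator function of a section is a $p$-integral combination of characters, and the values of a character at elements with conjugate $p$-regular parts agree modulo any prime $\mathfrak p$ above $p$. In $(c)$, $p$ times the sum \eqref{adm} is rational, and it is a sum of $p$ integral terms that agree modulo $\mathfrak p$.
\end{proof}

\subsection{The Kohnen Plus Space}
Let $\theta_j=\sum_{n\equiv j\,(2)}q^{n^2/4}$ and $\boldsymbol\theta=(\theta_0,\theta_1)^t$. For $\gamma=\sm abcd\in\SLZ$, define the unitary matrix $\rho(\gamma)$ by $\boldsymbol\theta(\gamma\tau)=(c\tau+d)^{1/2}\rho(\gamma)\boldsymbol\theta(\tau)$. Thus $\rho(T)=\sm100i$ and $\rho(S)=\frac{e(-1/8)}{\sqrt2}\sm111{-1}$. For $k\in\frac32+2\Z$ the modular group acts on pairs $F=(F_0,F_1)$ by
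\[
F|\gamma=(c\tau+d)^{-k}F(\gamma\tau)\rho(\gamma).
\]
Let $\psi=\psi_{N,v,h}$ be the character $\gamma\mapsto e(-vcd/Nh)$ of $\Gamma_0(N)$, where $h\mid\gcd(N,24)$. A \emph{form of level $N$} with multiplier $\psi$ is a pair, holomorphic on $\HH$ and meromorphic at the cusps, such that $\psi(\gamma)F|\gamma=F$ for $\gamma\in\Gamma_0(N)$. Its weight is $\frac32$ unless we say otherwise. For example, put $\Theta=(-\theta_1,\theta_0)$. The Wronskian of $\theta_0$ and $\theta_1$ is a constant multiple of $\eta^6$, so $\Theta/\eta^6$ has level $1$ and weight $-\frac52$.

We identify a pair with the series $F_0(4\tau)+F_1(4\tau)$. As in \cite[\S5]{EZ}, this identifies forms of level $N$ with the plus space for $\Gamma_0(4N)$ and $\psi_{4N,v,h}$. Indeed, let $w_j=(1,i^j)^t$. If $4\mid b$, then $\rho(\gamma)$ multiplies $w_0$ by the multiplier of $\theta_0(\tau/4)$, which gives one direction. Conversely, for $\gamma\in\Gamma_0(N)$ there are at least two $j$ modulo $4$ with $cj+d$ odd. For these, $\gamma T^j=T^{j'}\gamma'$ with $4\mid b'$, so $(\psi(\gamma)F|\gamma-F)w_j=0$. Any two of the $w_j$ are independent, so $F$ is a form.

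For even $N$, only the cusp $\infty$ of $\Gamma_0(4N)$ lies over the cusp $\infty$ of $\Gamma_0(N)$ under $\tau\mapsto4\tau$. For odd $N$ there are also $\frac1{2N}$ and $\frac1N$, where the expansions are multiples of $F_1$ and $F_0$. So property $(b)$ says that the pair vanishes at every cusp of $\Gamma_0(N)$ other than $\infty$.

At a cusp $a/c$ of width $w$, the exponents of the two components in the local parameter are congruent modulo $1$ to
\begin{equation}\label{kappa}
\kappa=-\frac{vc^2w(1+acw)}{Nh}\qquad\text{and}\qquad\kappa-\frac w4 .
\end{equation}
The least exponent that occurs is the \emph{order} of $F$ there. The octahedral polynomial
\[
I(F)=F_0^8+14F_0^4F_1^4+F_1^8
\]
is invariant under $\rho$, so $I(F)$ is a scalar form of weight $8k$. It is non-zero if $F$ is, since $F_0$ and $F_1$ have different orders at $\infty$. The valence formula for $I(F)$ gives the following.

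\begin{lemma}\label{valence}
The orders at the cusps of a non-zero form of weight $k$ and level $N$ have sum at most $\frac k{12}[\SLZ:\Gamma_0(N)]$.
\end{lemma}

\begin{lemma}\label{padic}
Let $p\in\{3,5,7\}$. Let $D=\sum_{n\geq3}a(n)q^n\neq0$ be a form of level $p$ with trivial multiplier and $a(n)\in\Z_{(p)}$, such that $D|S$ is $p$-integral. If $a(n)$ is the first coefficient of least $p$-adic valuation $\nu$, then
\[
2(p-1)\nu\geq3(2n-1).
\]
\end{lemma}

\begin{proof}
The function $I(D)/\eta^{24}$ has no pole away from the cusp $0$. It is therefore a polynomial $\sum b_ju^j$ in the Hauptmodul $u=(\eta_p/\eta_1)^{24/(p-1)}=q+\cdots$. Its first coefficient of least valuation is that of $q^{2n-1}$, with valuation $8\nu$, so $b_{2n-1}$ has valuation $8\nu$. Since $u(-1/\tau)=p^{-12/(p-1)}/u(\tau/p)$, integrality at $0$ forces $b_j$ to have valuation at least $12j/(p-1)$.
\end{proof}

\subsection{Traces}
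Let $m$ be odd, let $\psi=\psi_{m,v,h}$, and suppose that $(0,E)$ is a form of weight $k$ and level $4m$ with multiplier $\psi$. For $N\in\{m,2m,4m\}$ we obtain a form of level $N$,
\[
\Tr_NE=\sum_{\gamma\in\Gamma_0(4m)\backslash\Gamma_0(N)}\psi(\gamma)\,(0,E)|\gamma .
\]
With $V=\sm10{6m}1$, put
\[
E^\flat=(6m\tau+1)^{-k}E(V\tau),\qquad E^\sharp=\big(e(-\tfrac38)E(\tau+\tfrac12)\big)^\flat .
\]

\begin{lemma}\label{trace}
As series, $\Tr_{4m}E=E(4\tau)$ and
\[
\Tr_{2m}E=E(4\tau)+E^\flat(4\tau),\qquad
\Tr_mE=E(4\tau)+E^\flat(4\tau)-2^{\frac32-k}E^\sharp|\pr .
\]
\end{lemma}

\begin{proof}
For $N=2m$ we use the representatives $1$ and $V$. For $N=m$ we add $\gamma T^j$ for $0\leq j\leq3$, where $\gamma=\sm{(3m+1)/2}{1}{3m}{2}$. All of these lie in the kernel of $\psi$. The matrix $V=ST^{-6m}S^{-1}$ interchanges $\theta_0$ and $\theta_1$, which settles $N=2m$.

Since $\gamma(4\tau)=V\tau+\frac12$, we have $(0,E)|\gamma=2^{-k}E^\sharp(\tau/4)(a_0,a_1)$, with constants $a_0,a_1$ depending only on $m$. The sum over $j$ keeps the terms of $E^\sharp$ with exponents $0$ and $3$ modulo $4$, multiplied by $2^{2-k}a_0$ and $2^{2-k}a_1$ respectively.

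To find the constants, take $E=\theta_1^3=8q^{3/4}+\cdots$, for which $E^\flat=E^\sharp=\theta_0^3=1+6q+12q^2+8q^3+\cdots$. Its trace $F$ is holomorphic of level $1$. Hence $F\boldsymbol\theta\in M_2(\SLZ)=0$, so $F$ has no constant term, and $F=0$ by Lemma \ref{valence}. The coefficients of $q^0$ and $q^3$ now give $a_0=a_1=-2^{-1/2}$.
\end{proof}

\subsection{Eta-Quotients}
For odd $d$, and integers $x\equiv y\equiv z\pmod3$ with even sum, define
\[
[x,y,z]_d=\eta_d^{(z-y)/3}\,\eta_{2d}^{(5y-x-z)/6}\,\eta_{4d}^{(x-y)/3}.
\]
We omit the subscript $d=1$. The weight is $(x+y+z)/12$, and Jacobi's product formulas give
\begin{equation}\label{jacobi}
[x,y,z]=(\theta_1/2)^{x/6}\,\theta_0^{y/6}\,(\theta_0^4-\theta_1^4)^{z/24}.
\end{equation}
Let $E=\prod_{d\mid m}[x_d,y_d,z_d]_d$, and put $x_*=\sum dx_d$, $y_*=\sum my_d/d$ and $z_*=\sum mz_d/d$. We need five facts.

\begin{enumerate}[(E1)]
\item \emph{Orders.} At a cusp with denominator $c$, the order in $q$ of $[x,y,z]_d$ is $\gcd(c,d)^2/24d$ times $x$, $y$ or $z/4$, according as $4\mid c$, $2\,\|\,c$ or $c$ is odd.

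\item \emph{Multipliers} (cf.\ \cite{Ne}). Let $f=\prod_{\delta\mid N}\eta_\delta^{r_\delta}$ have weight $0$ and integral order at $\infty$, with $\prod\delta^{r_\delta}$ a rational square. If its local order at $0$ is $-v/h$ modulo $1$, then $\psi_{N,v,h}(\gamma)f(\gamma\tau)=f(\tau)$ on $\Gamma_0(N)$. This follows from the formula $(\frac cd)e((d(b-c)+3d-3)/24)$ for the multiplier of $\eta$ when $\gcd(d,6)=1$.

Applying this to $E/\theta_1^{2k}$, we see that $(0,E)$ has level $4m$ and multiplier $\psi_{m,v,h}$ if $\sum y_d$ is even, $\prod d^{(x_d+y_d+z_d)/6}$ is a square, and
\[
x_*\equiv18,\qquad z_*\equiv-24v/h\pmod{24}.
\]

\item \emph{Other cusps.} In that case $E^\flat=c^\flat\prod[y_d,x_d,z_d]_d$ and $E^\sharp=c^\sharp\prod[z_d,x_d,y_d]_d$, where
\[
c^\flat=(-1)^{z_*/8}\,2^{\sum(y_d-x_d)/6},\qquad
c^\sharp=(-1)^{y_*/8+(x_*-18)/24}\,2^{\sum(z_d-x_d)/6}.
\]
Indeed, $V$ interchanges $\theta_0(d\tau)$ and $\theta_1(d\tau)$, so \eqref{jacobi} gives $E^\flat$ up to a constant of modulus $1$. Eta-quotients are positive on the imaginary axis, and $V$ multiplies the leading coefficient at $0$ by $e(-z_*/16)$, which fixes the constant. The second formula follows because $\tau\mapsto\tau+\frac12$ interchanges $y_d$ and $z_d$ and introduces the factor $e(x_*/48)$.

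\item \emph{Integrality.} At a cusp with denominator $c$, $\eta_\delta$ is $\sqrt{\gcd(c,\delta)/\delta}$ times an invertible series over the algebraic integers. So if $p\,\|\,m$ and the factors with $p\mid d$ have total weight $w\geq0$, then $p^wE$ and its traces are $p$-integral at every cusp.

\item \emph{Congruences.} Since $\eta_{pd}\equiv\eta_d^p\pmod p$, we have $[x,y,z]_d\equiv\eta_d^x\pmod2$ and $[x,y,z]_{3d}\equiv[3x,3y,3z]_d\pmod3$.
\end{enumerate}

\section{McKay--Thompson Series}\label{series}

We attach the following data to each rational class $[g]$ of $Th$.
\begin{enumerate}
\item The multiplier $\psi_g=\psi_{|g|,v,h}$ of Table \ref{mult}.
\item The space $S_g$ of cusp forms of level $|g|$ with multiplier $\psi_g$.
\item A form $F_g$. For the seven classes with $h$ even it is given in Table \ref{even}. For all others,
\[
F_g=\Tr_{|g|}E_u,
\]
where $u$ is the $2$-regular part of $g$ and $E_u$ is given in Table \ref{odd}. For these classes $\psi_g$ is the restriction of $\psi_u$.
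\end{enumerate}

\begin{proposition}\label{forms}
Each $F_g=q^{-5}+O(q^3)$ is a form of level $|g|$ with multiplier $\psi_g$ that vanishes at every cusp other than $\infty$, and $2F_g$ has integer coefficients.
\end{proposition}

\begin{theorem}\label{main}
There is an infinite-dimensional optimal $Th$-module with McKay--Thompson series $6F_g$. The optimal modules are exactly those with series $6F_g+f_g$, where the $f_g\in S_g$ have integer coefficients and satisfy
\begin{equation}\label{lattice}
\begin{aligned}
f_g&\equiv0\pmod{|g|}&&\text{for }g\in\{18B,19A,20A,21A,31AB,39AB\},\\
f_{24AB}&\equiv0\pmod{12},\\
f_{28A}&\equiv0\pmod{14},&&f_{14A}\equiv2f_{28A}\pmod{56},\\
f_{24CD}&\equiv0\pmod{6},&&f_{12D}\equiv2f_{24CD}\pmod{24},\\
f_{15AB}&\equiv0\pmod{15},&&f_{30AB}\equiv f_{15AB}\pmod{30},\\
f_{27A}&\equiv0\pmod{9},&&f_{27BC}\equiv f_{27A}\pmod{27}.
\end{aligned}
\end{equation}
Every such family $(f_g)$ occurs, and $S_g=0$ for each class not named in \eqref{lattice}.
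\end{theorem}

\begin{remark}\label{correction}
In \cite[Theorem 3.2]{Kh} the coordinates of the cusp forms run independently through arithmetic progressions, listed in Table A.4 of that paper. This needs correction in three respects.
\begin{enumerate}
\item The step $14$ at $28A$ changes the character of $W_4$ by $14$ times the indicator function of $28A$. That function has inner product $\frac12$ with the trivial character, so it is not a virtual character.
\item The step $48$ at $24AB$ omits modules, because $12$ suffices.
\item The offset at $21A$ gives $\tr(21A|W_4)\equiv7\pmod{21}$. But this trace must be congruent to $\tr(7A|W_4)=-36$ modulo $3$.
\end{enumerate}
We therefore take the explicit series $6F_g$ as origin, and do not compute offsets from Rademacher sums. Bases of the $S_g$ are listed in \cite[Table A.3]{Kh}, according to which $S_{15AB}$, $S_{27A}$ and $S_{27BC}$ also vanish. Our proof does not use that table.
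\end{remark}

\subsection{Using Eta-Quotients}
\begin{proof}[Proof of Proposition \ref{forms}]
Let $u$ have odd order $m$. By (E2), each term $E$ of $E_u$ gives a form of level $4m$ with multiplier $\psi_u$. By (E1), it vanishes at all cusps whose denominator is not divisible by $m$. Hence $\Tr_mE_u$ vanishes at all cusps but $\infty$. The same holds for $\Tr_{2m}E_u$ and $\Tr_{4m}E_u$ whenever $E_u^\flat$ and $E_u^\sharp$ are $O(q)$.

In the upper part of Table \ref{odd} we have $E_u=q^{-5/4}+O(q^{3/4})$, and $E_u^\flat$ and $E_u^\sharp$ are $O(q)$ by (E3). So all three traces are $q^{-5}+O(q^3)$. For the other four classes the table lists the non-positive powers of $q$ in the trace of each term, obtained from Lemma \ref{trace} and (E3). With the stated coefficients they add up to $q^{-5}$. Of these four classes only $15AB$ commutes with an involution. There $E_u^\flat=O(q)$, and $E_u^\sharp$ is a power series with constant term $-1+4-3=0$.

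For Table \ref{even} we apply (E1) and (E2) directly, comparing first components with $\theta_0^3$. Here $\mu(\tau)=[0,6,-6](2\tau)$ has local orders $0,\frac12,-\frac14,-\frac14$ at the cusps $\infty,\frac14,\frac12,0$ of $\Gamma_0(8)$. Finally, eta-quotients have integer coefficients, so the constants in the tables show that $2F_g$ does too.
\end{proof}

\subsection{Cusp Forms}
\begin{lemma}\label{cusp}
We have $S_g=0$ if $|g|\leq13$ and $g\notin12D$, and also for $18A$, $36A$ and $36BC$. For these classes Proposition \ref{forms} characterizes $F_g$, even without the integrality condition.
\end{lemma}

\begin{proof}
We add up the least positive orders allowed by \eqref{kappa} and compare with Lemma \ref{valence}. The cusp $\infty$ contributes $\frac34$ and every other cusp a positive amount, which settles $|g|\leq5$. Next we have:
\[
\begin{array}{l|ccccc}
|g|&6,8,9&10&12&18&36\\\hline
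\text{sum of orders, at least}&7/4&5/2&4&5&10\\
\text{upper bound}&3/2&9/4&3&9/2&9
\end{array}
\]
For $|g|=7$ or $13$, a cusp form $F$ has $F\boldsymbol\theta\in S_2(\Gamma_0(|g|))=0$. Hence $F=Y\Theta$ for a cusp form $Y$ of weight $1$. The orders of $Y$ at the two cusps add up to at least $\frac34+\frac14$ or $\frac34+\frac34$ respectively. The valence formula allows only $\frac23$ or $\frac76$, so $Y=0$.
\end{proof}

\section{Proof of Theorem \ref{main}: Integer Multiplicities}\label{proof}

Write $F$ for the function $g\mapsto F_g$, which we treat one coefficient at a time. By Lemma \ref{brauer}$(a)$, existence follows once $F$ is admissible for $p\geq5$, $3F$ is admissible for $p=3$, and $2F$ is admissible for $p=2$. Proposition \ref{forms} settles the sections with $c_g=1$. On the others we list values in the order of Table \ref{sections}, and $\equiv$ without a modulus means congruence modulo $c_g$ at each $g$.

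\subsection{The Primes $p\geq5$}
Let $|g|=pN$, and let $u$ be the $p$-regular part of $g$. Then $\psi_g$ is the restriction of $\psi_u$, and $S_u=0$. By Lemma \ref{cusp}, the trace of $F_g$ to level $N$ is $F_u$. For any $\gamma\in\Gamma_0(N)\smallsetminus\Gamma_0(pN)$ this reads
\[
F_u=F_g+\psi_u(\gamma)\sum_{j=0}^{p-1}F_g|\gamma T^{4j}.
\]
The sum is $p$ times a subseries of $F_g|\gamma$, which is $p$-integral by (E4). Hence $F_g\equiv F_u\pmod p$.

Constants are admissible, so it remains to treat $5A$ and $7A$, where $c_g=125$ and $49$. Apply Lemma \ref{padic} to $F_{1A}-F_g$. For $p=7$ it gives $\nu\geq2$. For $p=5$ it gives $\nu\geq3$ unless $n=3$. But $F_{5A}=q^{-5}-5q^3+\cdots$, so the coefficient of $q^3$ is $86000=125\cdot688$.

\subsection{The Prime $3$}
If $c_g=3$ throughout a section, then $3F\equiv0$ there. This leaves the sections of $4A$, $2A$ and $1A$. If $|u|$ is a power of $3$, then $c^\flat=c^\sharp\equiv1\pmod 3$, and (E5) gives
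\begin{equation}\label{mod3}
E_u\equiv E_{1A},\qquad E_u^\flat=E_u^\sharp\equiv E_{1A}^\flat\pmod3 .
\end{equation}

\subsubsection*{The sections of $4A$ and $2A$}
The quotients of $E_{3C},E_{3A},E_{3B}$ by $E_{1A}$ are $\omega^8,\omega^7,\omega^6$, where $\omega=[6,-3,-3][-2,1,1]_3$. The same is true of the $E^\flat_u$, with $\omega=-\frac12[-3,6,-3][1,-2,1]_3$. In both cases $\omega=1+3\xi$ with $\xi$ integral at $3$. As $\omega^6\equiv1\pmod 9$, we get $3F\equiv3F_{4A}$ on the section of $4A$.

On the section of $2A$, each of the two terms of $\Tr_{2m}$ contributes to $3(F-F_{2A})$ an integral multiple of
\[
3(0,\omega^8-1,\omega^7-1,\omega^6-1,0,0)\equiv\xi\,(0,72,63,54,0,0)\equiv6\xi\,(\chi_{248}+8).
\]
Here we used $\chi_{248}=(-8,4,-2,1,1,-2)$. So $3F$ is admissible.

\subsubsection*{The section of $1A$}
Put $s=\eta_9^3/\eta_1^3$, $t=1+9s$, $r=1+9s+27s^2$ and $Z=\eta_1^{18}/\eta_3^{16}$. A classical identity \cite[Chapter 20, Entry 1(iv)]{Be} states that $t^3=1+27\eta_3^{12}/\eta_1^{12}$, or equivalently $rs=\eta_3^{12}/\eta_1^{12}$. With indices modulo $3$, let
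\begin{align*}
Y_0&=\tfrac13Zt(t^3+2)=Z(1+18s+162s^2+972s^3+2187s^4),\\
Y_1&=Zt^2=Z(1+18s+81s^2),\\
Y_2&=\tfrac13Z(2t^3+1)=Z(1+18s+162s^2+486s^3).
\end{align*}
Each is $q^{-5/4}+O(q^{3/4})$, and their mean is $Zr^2=\eta_3^8/\eta_9^6$.

The group $\Gamma_0(3)$ is generated by the stabilizers of $\infty$ and $0$, and the local orders of $Z$ and $t$ at $0$ are $\frac{19}{12}$ and $-\frac13$. So $Y_v$ vanishes at $0$, and $Y_v\Theta$ has multiplier $\psi_{3,v,3}$. Let $\Theta_9=\Theta(9\tau)$. At the cusp $0$, replacing $\Theta$ by $3\Theta_9-\Theta$ replaces $\Theta(\tau)$ by $\Theta(\tau/9)-\Theta(\tau)$, whose exponents are $n^2/36$ with $3\nmid n$. This lowers $v$ by $1$. Lemma \ref{cusp} therefore shows that
\[
\tfrac13\big(Y_v\Theta+Y_{v+1}(3\Theta_9-\Theta)\big)=F_{3B},\ F_{3A},\ F_{3C}\qquad(v=0,1,2).
\]
At the three finite cusps of $\Gamma_0(9)$, $Zr^2$ has local order $\frac34$ and $t(3\tau)$ has local order $-\frac13$. The same lemma gives
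\[
F_{9A}=F_{9B}=Zr^2\Theta_9,\qquad F_{9C}=t(3\tau)Zr^2\Theta_9.
\]
It follows that $F_{3A},F_{3B},F_{3C}$ differ from $F_{9A}$ by $27\alpha$, $-27(\alpha+\beta)$, $27\beta$, where
\begin{align*}
\alpha&=-Z(s^2+6s^3)\Theta+Z(s^2-27s^4)\Theta_9,\\
\beta&=-Z(6s^3+27s^4)\Theta+Z(s^2+18s^3+54s^4)\Theta_9.
\end{align*}
With $\delta=Zs^3\Theta_9$ we also have
\begin{equation}\label{delta}
Zs^2\Theta+\alpha-\beta\equiv-18\delta,\qquad F_{9C}-F_{9A}\equiv9\delta\pmod{27}.
\end{equation}

To compare with $F_{1A}$, consider the level $3$ form
\[
D=F_{1A}-F_{3B}-86022\,Zt(rs)^2\Theta .
\]
It is $3$-integral at $0$ by (E4), because $3^6\mid86022$ and $Zt(rs)^2=t\eta_3^8/\eta_1^6$ has denominator $3^5$ there. From \eqref{levelone} and $F_{3B}=q^{-5}-27q^3-56q^4+\cdots$ we find $D=-20\cdot3^9q^4+O(q^7)$. In Lemma \ref{padic}, $\nu\leq8$ would force $n\leq5$. Hence $D\equiv0\pmod{3^9}$, and since $tr^2\equiv1\pmod{27}$,
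\[
F_{1A}-F_{3B}\equiv7290\,Zs^2\Theta\pmod{3^9}.
\]

On this section,
\begin{gather*}
\chi_{27000}=(27000,-27,27,0,\dots,0),\qquad\chi_{85995}=(85995,0,-27,27,0,\dots,0),\\
\chi_{248}=(248,14,5,-4,5,-4,2,2,-1).
\end{gather*}
So $\Phi=F-F_{9A}+\alpha\chi_{27000}-\beta\chi_{85995}$ vanishes at $3A,3B,3C,9A,9B$. By \eqref{delta},
\[
\Phi(1A)=F_{1A}-F_{3B}+26973\alpha-86022\beta\equiv7290(Zs^2\Theta+\alpha-\beta)\equiv3^8\delta\pmod{3^9}.
\]
Its values at $27A$ and $27BC$ are equal, and divisible by $3$ by \eqref{mod3}. Thus
\[
3\Phi\equiv\delta\,(3^9,0,0,0,0,0,27,0,0)+\epsilon\,(0,\dots,0,9,9)
\]
with $\epsilon$ integral. The first vector is congruent to $-(\chi_{248}-14)(\chi_{248}-5)(\chi_{248}+4)$, and the second is admissible by Lemma \ref{brauer}$(c)$.

\subsection{The Prime $2$}
On the section of $u$, put $B_1=E_u^\flat(4\tau)$ and $B_2=E_u^\sharp|\pr$. The traces to levels $4m$, $2m$ and $m$ differ successively by $B_1$ and $-B_2$. For $9C$ and $15AB$ the series $B_2$ is integral, so $2F\equiv2F_u$.

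\subsubsection*{The sections of $3B$, $5A$, $7A$ and $9A$}
We claim that $2\mid B_1$ and $4\mid B_2$. For $3B$ we have $c^\flat=c^\sharp=-8$. For $5A$ and $9A$, (E5) shows that $E_u^\flat=E_u^\sharp$ is congruent modulo $4$ to $2\eta_4\eta_{20}$ or $2\eta_{24}$, whose exponents are $1$ modulo $4$. For $7A$, (E3) gives $E_u^\flat=7Q-P$ and $E_u^\sharp=-7Q-P$, for eta-quotients with $P/Q=\theta_0(\tau)^2/\theta_0(7\tau)^2\equiv1\pmod4$. This proves the claim.

Hence $2(F-E_u(4\tau))\equiv\frac12B_1(4,4,0,\dots)$, which is admissible by Lemma \ref{brauer}$(c)$. For $20A$ this step also requires $F_{20A}\equiv E_{5A}(4\tau)\pmod2$. By (E5) that amounts to $\eta_1\eta_5\equiv\eta_1^6+\eta_5^6\pmod 2$, the reduction of Ramanujan's identity \cite[Chapter 19, Entry 10(v)]{Be}
\[
\eta_2^4/\eta_1^2-\eta_{10}^4/\eta_5^2=\eta_2\eta_5^3/(\eta_1\eta_{10}).
\]

\subsubsection*{The section of $3C$}
Here
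\[
E_u^\flat=E_u^\sharp=-2\theta_0^3\eta_6^4/\theta_0(3\tau)^4\equiv-2\theta_0\eta_{12}^2\pmod8 .
\]
The exponents on the right are $1$ or $2$ modulo $4$, so $8\mid B_2$. Next, $F_{12D}\equiv F_{6A}\pmod4$: both first components are $2\eta_{12}^2$ modulo $4$, and the second components have ratio $\theta_0(2\tau+\frac12)^2/\theta_0(6\tau+\frac12)^2$. Finally $F_{24CD}\equiv F_{6A}\pmod2$, as $\mu\equiv1\pmod4$. So $2(F-F_{6A})$ is congruent to a multiple of $(0,0,0,4)$, and Lemma \ref{brauer}$(c)$ applies.

\subsubsection*{The section of $3A$}
Here $4\mid B_1$. The product $\widehat E=E_u\cdot[24,0,0]_3=[12,3,3][10,7,7]_3$ is a cusp form of weight $\frac72$. Its trace to level $3$ vanishes by Lemma \ref{valence}, because $\frac34+\frac23>\frac76$. By (E3),
\[
16\widehat E^\flat=-16\widehat E^\sharp=E_u^\flat\,\theta_0(3\tau)^4\equiv E_u^\flat\pmod{32}.
\]
By Lemma \ref{trace}, the equation $64\Tr_3\widehat E=0$ therefore gives $B_2\equiv-4B_1\pmod{32}$. Since $\chi_{30875}=(104,8,0,0)$ and $\mu\equiv1\pmod4$,
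\[
2(F-F_{12AB})\equiv(10B_1,2B_1,0,0)\equiv\tfrac14B_1\,\chi_{30875}.
\]

\subsubsection*{The section of $1A$}
Put $A=\theta_0(4\tau)^3$, $K=\theta_1(4\tau)/2\theta_0(4\tau)\in q\Z[[q^4]]$ and $X=K^4$. Then $\theta_0(\tau)$ and $\theta_0(\tau+\frac12)$ equal $\theta_0(4\tau)(1\pm2K)$, so \eqref{jacobi} gives
\[
F_{4A}=AK^{-5}(1-16X),\qquad E_u^\flat=E_u^\sharp=-512AK\,\frac{(1+4K^2)(1-2K)^4}{(1+2K)^5}.
\]
The fraction is an integral power series in $2K$ that begins $1-18K+168K^2-1104K^3$. The operator $|\pr$ keeps the terms $AK^n$ with $n=3,4,7,8,\dots$. Writing now $\alpha=X^2F_{4A}$ and $\beta=K\alpha$, we obtain
\[
F_{2A}-F_{4A}=-512\beta,\qquad F_{1A}-F_{4A}\equiv86016\alpha-565760\beta\pmod{2^{15}}.
\]
By \eqref{jacobi} and the duplication formulas for theta functions,
\[
F_{4B}/F_{4A}=\frac{1-8X}{\sqrt{1-16X}}=2\mu(4\tau)^4-1\equiv1+32X^2\pmod{512}.
\]
If $\mu(4\tau)=1+4\xi$, this gives $X^2\equiv\xi+6\xi^2\pmod{16}$. Hence
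\[
\mu(4\tau)^6\equiv1+24X^2+96\xi^2\pmod{128},\qquad\mu(4\tau)^5\equiv1+20X^2+8\xi^2\pmod{32}.
\]
On this section $\chi_{85995}+21=(86016,0,0,32,24,20)$ and $\chi_{27000}-\chi_{248}=(26752,128,0,0,0,0)$. Therefore
\[
F-F_{4A}\equiv\alpha(\chi_{85995}+21)-4\beta(\chi_{27000}-\chi_{248})+\xi^2F_{4A}\,(0,0,0,0,96,8).
\]
Twice the last vector is congruent to $(0,0,0,0,64,16)$, which is admissible by Lemma \ref{brauer}$(c)$.

This proves that an optimal module with series $6F_g$ exists. It is infinite-dimensional, because a non-zero Laurent polynomial in $q$ is not a modular form of weight $\frac32$.

\subsection{Classification}
The traces on an optimal module are integers, so they depend only on rational classes. By Proposition \ref{forms} its series are $6F_g+f_g$, with $f_g\in S_g$ integral. Such a family comes from a module exactly when each coefficient of $f\colon g\mapsto f_g$ is a virtual character. By Lemma \ref{cusp}, $f$ is supported on the classes named in \eqref{lattice}. We apply Lemma \ref{brauer} one section at a time.

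Suppose first that a section contains just one named class $g$. If $c_g=1$ there is no further condition. If $c_g=p$, the condition is $p\mid f_g$, by part $(b)$. The other cases are $18B$ with $p=3$, and $20A$ and $24AB$ with $p=2$. Taking $\chi=1$ in \eqref{adm} forces divisibility by $9$, $4$ and $4$ respectively. This is also sufficient, by part $(c)$ in the last case.

Four sections contain two named classes.
\begin{enumerate}
\item For $(14A,28A)$ with $p=2$, part $(b)$ and $\chi=1$ force $2\mid f_{28A}$ and $8\mid f_{14A}+2f_{28A}$. Conversely, $(4,2)$ is admissible by part $(c)$.
\item For $(12D,24CD)$ with $p=2$, the same conditions are forced. They suffice because $\chi_{30628}-10=(0,0,-12,-10)$ on this section.
\item For $(15AB,30AB)$ with $p=2$, the condition is that $f$ be constant modulo $2$.
\item For $(27A,27BC)$ with $p=3$, the characters $1$ and $\chi_{248}$ force $27$ to divide $f_{27A}+2f_{27BC}$ and $f_{27A}-f_{27BC}$. Conversely, $(9,9)$ is admissible by part $(c)$.
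\end{enumerate}
Together these conditions are \eqref{lattice}, which completes the proof of Theorem \ref{main}.\qed

\clearpage
\appendix
\section{Tables}

\begin{table}[ht]
\small
$\begin{array}{c|l}
(v,h)&[g]\\\hline
(1,3)&3A,\ 6A,\ 9C,\ 12AB,\ 15AB,\ 21A,\ 27A,\ 27BC,\ 39AB\\
(2,3)&3C,\ 6B,\ 18B,\ 30AB\\
(1,2)&4B,\ 8A,\ 20A\\
(1,4)&8B\\
(1,6)&12D,\ 24AB\\
(1,12)&24CD\\
(0,1)&\text{all other classes}
\end{array}$
\medskip
\caption{The multipliers of \cite{Kh}.}\label{mult}
\end{table}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.2}
\setlength{\arraycolsep}{3.5pt}
$\begin{array}{l|rl|rrr|l}
u&\text{coeff.}&E&z_*&c^\flat&c^\sharp&\Tr_mE\text{ up to }O(q)\\\hline
1A&1&[-30,24,24]&24&-512&-512&q^{-5}\\
3A&1&[12,3,3][-14,7,7]_3&16&4&4&q^{-5}\\
3B&1&[6,6,6][-12,6,6]_3&24&-8&-8&q^{-5}\\
3C&1&[18,0,0][-16,8,8]_3&8&-2&-2&q^{-5}\\
5A&1&[10,4,4][-8,4,4]_5&24&-2&-2&q^{-5}\\
7A&1&[12,3,3][-6,3,3]_7&24&-1&-1&q^{-5}\\
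&-7&[0,3,3][6,3,3]_7&24&-1&1&0\\
9A,9B&1&[8,8,8]_3[-6,0,0]_9&24&-2&-2&q^{-5}\\
9C&1&[14,5,5]_3[-8,1,1]_9&16&1&1&q^{-5}\\
19A&1&[8,5,5][-2,1,1]_{19}&96&1&1&q^{-5}\\
21A&1&[12,3,3][-2,1,1]_{21}&64&\frac12&\frac12&q^{-5}\\
27A,27BC&1&[2,2,2]_3[2,8,8]_9[-2,-2,-2]_{27}&40&-2&-2&q^{-5}\\\hline\hline
13A&1&[9,3,6][-3,9,-6]_{13}&72&-2&\frac12&q^{-5}-\frac12q^{-1}+1\\
&-1&[5,11,2][1,1,-2]_{13}&24&-2&\frac12&-\frac12q^{-1}+1\\\hline
15AB&1&[8,2,8][-1,2,-1]_3[2,-1,-1]_5[-3,3,0]_{15}&112&1&-1&q^{-5}-2q^{-1}+1\\
&2&[1,10,7][1,-2,1]_3[1,-2,1]_5[-1,2,-1]_{15}&112&2&2&q^{-1}-2\\
&-\frac32&[3,0,3][0,3,9]_3[1,1,-2]_{15}&88&-1&2&-2\\\hline
31AB&\frac12&[1,10,7][-1,2,-1]_{31}&216&-4&-2&q^{-5}+3q^{-1}-6\\
&\frac12&[1,7,10][-1,-1,2]_{31}&312&-2&-4&q^{-5}-2q^{-4}-q^{-1}+6\\
&-1&[4,7,7][2,-1,-1]_{31}&216&-1&-1&-q^{-4}+q^{-1}\\\hline
39AB&1&[3,0,15][0,3,-3]_3[1,1,-2]_{39}&544&1&2&-4q^{-1}-4\\
&-2&[2,-1,-1][1,4,13]_3[1,1,4]_{13}[0,0,-6]_{39}&136&-1&2&-2q^{-5}-2q^{-1}-2\\
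&-1&[3,3,12]_3[3,0,3]_{13}[-2,1,-5]_{39}&160&1&-2&3q^{-5}
\end{array}$
\medskip
\caption{For $u$ of odd order $m$, $E_u$ is the sum of the listed eta-quotients $E$ with the listed coefficients. The last four columns refer to $E$ itself.}\label{odd}
\end{table}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
$\begin{array}{l|l}
g&F_g\text{ as a pair}\\\hline
4B&(0,\ [-30,12,36]+8[-6,12,12])\\
8A&(0,\ E_{1A}\,\mu^6)\\
8B&(0,\ E_{1A}\,\mu^5)\\
12D&(2[0,0,6][8,2,2]_3,\ [18,6,6][-16,2,2]_3)\\
20A&(0,\ [5,2,11][-7,2,5]_5+3[4,7,7][-2,1,1]_5)\\
24AB&(0,\ E_{3A}\,\mu(3\tau)^2)\\
24CD&(0,\ E_{3C}\,\mu(3\tau)^2/\mu(\tau))
\end{array}$
\medskip
\caption{The classes with $h$ even. Here $\mu=\eta_4^6/(\eta_2^4\eta_8^2)=\theta_0(2\tau)/\theta_0(2\tau+\frac12)$.}\label{even}
\end{table}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
$\begin{array}{c|l|l}
p&\text{sections}&c_g\\\hline
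2&(1A,2A,4A,4B,8A,8B)&2^{15},2^{15},2^{11},2^9,2^7,2^5\\
&(3A,6B,12AB,24AB)&64,64,32,8\\
&(3C,6A,12D,24CD)&16,16,8,8\\
&(3B,6C,12C),\ (5A,10A,20A),\ (7A,14A,28A)&8,8,4\\
&(9A,18A,36A,36BC)&8,8,4,4\\
&(9C,18B),\ (15AB,30AB)&2,2\\\hline
3&(1A,3A,3B,3C,9A,9B,9C,27A,27BC)&3^{10},3^7,3^{10},3^7,3^6,3^6,81,27,27\\
&(2A,6A,6B,6C,18A,18B)&81,27,27,81,9,9\\
&(4A,12AB,12C,36A,36BC)&27,9,27,9,9\\
&(4B,12D),\ (5A,15AB),\ (7A,21A),\ (8A,24AB)&3,3\\
&(8B,24CD),\ (10A,30AB),\ (13A,39AB)&3,3\\\hline
5&(1A,5A)&125,125\\
&(2A,10A),\ (3C,15AB),\ (4B,20A),\ (6A,30AB)&5,5\\\hline
7&(1A,7A)&49,49\\
&(2A,14A),\ (3A,21A),\ (4A,28A)&7,7\\\hline
\geq13&(1A,13A),\ (3A,39AB),\ (1A,19A),\ (1A,31AB)&p,p
\end{array}$
\medskip
\caption{The sections of $Th$ with $c_g>1$, from \cite{ATLAS}.}\label{sections}
\end{table}

\clearpage
\end{document}
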